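# THE CABLING CONJECTURE IN FINITE COVERS OF HYPERBOLIC 3-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

Abstract. We show that every closed hyperbolic 3-manifold has a finite cover in which the Cabling Conjecture is true. In this cover no hyperbolic knot has a reducible surgery, and every nonintegral surgery on a hyperbolic knot is hyperbolic. A version for hyperbolic knots holds for all closed aspherical 3-manifolds other than Sol manifolds. The main step is to construct a cover in which every essential loop has algebraic intersection number zero with some homology class, and yet meets all norm minimizing surfaces in that class.

## §1. Introduction

All 3-manifolds in this paper are orientable. Let $K$ be a knot in a closed 3-manifold $N$, with exterior $M$ and meridian $\mu$. We write $M(r)$ for the Dehn filling of $M$ along a slope $r$, so that $M(\mu)=N$. The surgery $M(r)$ is *integral* if the distance $\Delta(r,\mu)$ is 1, and *nonintegral* if it is at least 2. The knot is *hyperbolic* if $M$ is. It is a *cable knot* if it lies on the boundary of a solid torus in $N$ and runs at least twice along it. That boundary then determines an integral slope, the *cabling slope*, and surgery along it creates a lens space summand. We say that the *Cabling Conjecture holds in $N$* if these are the only nontrivial reducible surgeries on nontrivial knots in $N$ with irreducible exterior. For $N=S^3$ this is the conjecture of González-Acuña and Short [GS].

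A great deal is known about the distance between two nonhyperbolic fillings of a hyperbolic manifold. For example, Eudave-Muñoz and Wu [EW] showed that the bounds involving a reducible filling and a reducible, toroidal or annular one are attained by infinite families. Much less is known when one filling $N$ is prescribed and the knot varies. Baker and Hoffman [BH] proved that every closed 3-manifold contains hyperbolic knots with toroidal surgeries. They asked which manifolds contain no hyperbolic knot with a nontrivial reducible surgery [BH, Question 4], and remarked that they knew of none. We will show that such manifolds occur among the finite covers of every closed hyperbolic manifold.

Call a closed oriented embedded surface *taut* if it is incompressible, has no sphere components, and minimizes the Thurston norm in its homology class. We will prove three theorems.

**Theorem 0.1.** *Every closed hyperbolic 3-manifold has a finite cover $\widetilde N$ in which the Cabling Conjecture holds. Moreover, if $K$ is a hyperbolic knot in $\widetilde N$, then all nonintegral surgeries on $K$ are hyperbolic, and at most four surgeries on $K$ are nonhyperbolic.*

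**Theorem 0.2.** *Every closed aspherical 3-manifold which is not a Sol manifold has a finite cover in which all surgeries on hyperbolic knots are irreducible, and all nonintegral surgeries on hyperbolic knots are atoroidal.*

**Theorem 0.3.** *Every closed hyperbolic 3-manifold has a finite cover $\widetilde N$ with the following property. For each homotopically nontrivial loop $K$ in $\widetilde N$ there is a nonzero class $z\in H_2(\widetilde N)$ such that $z\cdot K=0$ and $K$ meets every taut surface representing $z$.*

These are Theorems 4.5, 5.2 and 3.4 below. The cover is chosen once and works for all knots. By starting from a finite cover of $N$, one may take $\widetilde N$ to cover any prescribed finite cover.

Passing to a cover is necessary. Every closed reducible manifold contains a hyperbolic knot [My], and almost all surgeries on that knot are hyperbolic. So there are hyperbolic manifolds, with arbitrarily large first Betti number, in which the Cabling Conjecture fails. The integral exceptions in Theorem 0.1 cannot be removed either, by the theorem of Baker and Hoffman. Our method does not apply to $S^3$, and we leave the case of Sol manifolds open.

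The starting point is a theorem of Gabai [Ga2]. Given a closed taut surface in $M$, all fillings but at most one are irreducible and keep that surface taut. This already gives an answer to the question of [BH] for reducible manifolds with $b_1\geq 2$, and it quickly gives the nonhyperbolic case of Theorem 0.2. The closest later work is that of Lackenby [La1], Wu [Wu], Taylor [Ta] and Baker and Taylor [BT], who restrict the other fillings when one filling is reducible or lowers the Thurston norm. Null-homotopic knots were studied by Lackenby [La2], and knots of winding number zero in surface bundles by Scharlemann and Thompson [ST]. What is new here is Theorem 0.3. It forces the exceptional filling in Gabai's theorem to be the trivial one, for every hyperbolic knot in $\widetilde N$ at once.

In Section 2 we use the surfaces of Kahn and Markovic [KM], as in Bergeron and Wise [BW], to find covers in which every geodesic crosses two surfaces with wide disjoint collars. These covers also have Cheeger constant bounded below. Expanding covers of hyperbolic 3-manifolds were constructed earlier by Long, Lubotzky and Reid [LLR]. In Section 3 we change the metric inside the collars, in the spirit of Gromov and Thurston [GT], and compare Thurston norm with area (cf. [BD]) to locate the taut surfaces. Sections 4 and 5 contain the applications to surgery.

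## §2. Expanding covers with wide collars

In this section we prove Theorem 2.3, which provides the covers. Let $N=\mathbb H^3/G$ be a closed hyperbolic manifold. The *Cheeger constant* of a closed Riemannian 3-manifold is the infimum of $\operatorname{area}(\partial U)/\operatorname{vol}(U)$ over regions $U$ with at most half of the total volume. We will use the following results.

(A) Any two distinct points of $S^2_\infty$ are separated by the limit circle of a quasi-Fuchsian subgroup $H<G$, isomorphic to the group of a closed orientable surface [KM, BW].

(B) After replacing such an $H$ by a subgroup of finite index, there are a finite index subgroup $G_H<G$ containing $H$ and a retraction $r_H:G_H\to H$ [Ag, HW].

(C) Let $\Lambda<GL_n(\mathbb Z[1/q_0])$ be finitely generated, and suppose the identity component of its Zariski closure is perfect. Then the Cayley graphs of the reductions of $\Lambda$ modulo $q$, with respect to a fixed generating set, form a family of expanders as $q$ ranges over the square-free integers prime to $q_0$ [SV, Theorem 1].

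(D) If the Cayley graphs of a family of finite quotients of $G$ are expanders, then the Cheeger constants of the corresponding covers of $N$ have a positive lower bound [Lu, Theorem 4.3.2].

For $H$ as above put $X_H=\mathbb H^3/H$. Choose a compact convex neighborhood of its convex core with smooth boundary. Identify $X_H$ with $\Sigma\times\mathbb R$ so that this neighborhood is $\Sigma\times[-1,1]$, and so that for $|t|\geq1$ the vertical lines are the unit speed geodesics normal to its boundary. For $d\geq1$ let $C_H[d]\subset\mathbb H^3$ be the preimage of $\Sigma\times[-d,d]$. It is convex, and its $s$-neighborhood is $C_H[d+s]$.

Given a finite set $\mathcal H$ of such subgroups, a *wall* is a coset $W=gH$ with $H\in\mathcal H$. The group $G$ acts on the walls, and the stabilizer of $W$ is $H_W=gHg^{-1}$. Put $C_W[d]=gC_H[d]$. A geodesic line *crosses* $W$ if its endpoints are separated by the limit circle of $H_W$.

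**Lemma 2.1.** *There are a finite set $\mathcal H$ of subgroups as in (B), and constants $L,L'\geq1$, with the following property. Each unit speed geodesic line $\ell$ crosses a wall $W$ such that $\ell(0)\in C_W[L]$, and $\ell(s)\notin C_W[L]$ whenever $|s|\geq L'$.*

*Proof.* Let $v$ be a unit tangent vector of $\mathbb H^3$. By (A) and (B) there is a subgroup $H$ whose limit circle separates the endpoints of the geodesic determined by $v$. The same $H$ works for all vectors in a compact neighborhood $U$ of $v$. Since $N$ is compact, the translates of finitely many such sets $U$ cover the unit tangent bundle. Let $\mathcal H$ consist of the corresponding subgroups, and choose $L$ so that the base points of each $U$ lie in the corresponding $C_H[L]$.

The closure of $C_H[L]$ meets $S^2_\infty$ only in the limit circle. The endpoints of the geodesics determined by $U$ form a compact set disjoint from that circle. Hence these geodesics leave $C_H[L]$ in uniformly bounded time, which gives $L'$. $\square$

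We fix $\mathcal H$, $L$ and $L'$ from now on.

**Lemma 2.2.** *There are $h>0$, an integer $q_0$, and finite index normal subgroups $\Gamma(q)$ of $G$, defined for square-free $q$ prime to $q_0$, with the following properties.*

*(1) $\Gamma(pp')=\Gamma(p)\cap\Gamma(p')$ for distinct primes $p,p'$.*

*(2) Each $\mathbb H^3/\Gamma(q)$ has Cheeger constant at least $h$.*

*(3) Given $R\geq1$, the following holds for all large primes $p$. If $W$ is a wall, $\gamma\in\Gamma(p)$, and $\gamma C_W[R]$ meets $C_W[R]$, then $\gamma\in H_W$.*

*Proof.* The holonomy of $N$ lifts to $SL_2(\mathbb C)$, and by rigidity it can be conjugated into $SL_2$ of a number field. Restriction of scalars gives a faithful rational representation $\rho$ of $G$, which over $\mathbb C$ is the sum of the Galois conjugates of this lift. Put

$$\Theta=\rho\ \oplus\ \bigoplus_{H\in\mathcal H}\operatorname{Ind}_{G_H}^{G}(\rho\circ r_H).$$

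Since $G$ is finitely generated, $\Theta(G)$ lies in some $GL_n(\mathbb Z[1/q_0])$. Let $\Gamma(q)$ be the kernel of $\Theta$ modulo $q$. Then (1) is clear.

Let $G_0$ be a finite index normal subgroup of $G$ contained in all the $G_H$. Over $\mathbb C$, the restriction of $\Theta$ to $G_0$ is a sum of representations into $SL_2(\mathbb C)$. The image of each summand is a faithful image of a finite index subgroup of $G$ or of some $H$. It is not virtually solvable, so it is Zariski dense in $SL_2(\mathbb C)$. Thus the identity component $Z$ of the Zariski closure of $\Theta(G)$ is a connected subgroup of a product of copies of $SL_2(\mathbb C)$ which maps onto every factor. The radical of $Z$ maps trivially to every factor, so $Z$ is semisimple, hence perfect. Now (2) follows from (C) and (D).

Since $\Gamma(p)$ is normal, it suffices to prove (3) for $W=H\in\mathcal H$. The group $H$ acts cocompactly on $C_H[R]$. Therefore the elements $g\in G$ such that $gC_H[R]$ meets $C_H[R]$ form finitely many double cosets $HgH$. Such a double coset meets $\Gamma(p)$ only if $g\in H\Gamma(p)$. So we need only show that a fixed $g\notin H$ lies outside $H\Gamma(p)$ for all large $p$.

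The diagonal block of the induced representation belonging to the trivial coset is $\rho(r_H\gamma)$ if $\gamma\in G_H$, and is zero otherwise. Hence each $\gamma\in\Gamma(p)$ lies in $G_H$ and satisfies $\rho(r_H\gamma)\equiv I\equiv\rho(\gamma)$ modulo $p$. It follows that each $g\in H\Gamma(p)$ lies in $G_H$ and satisfies

$$\rho(r_Hg)\equiv\rho(g)\pmod p .$$

If $g\in G_H-H$ then $r_Hg\neq g$. Since $\rho$ is faithful, the congruence then fails for all large $p$. $\square$

For a finite index subgroup $\Gamma<G$ and a wall $W$, call

$$B_W[d]=C_W[d]/(H_W\cap\Gamma)$$

the *$d$-collar* of $W$. It is a finite cover of $\Sigma\times[-d,d]$, and it maps naturally to $\mathbb H^3/\Gamma$.

**Theorem 2.3.** *For every $D\geq1$ there is a finite cover $\widetilde N=\mathbb H^3/\Gamma$ of $N$, with Cheeger constant at least $h$, such that every geodesic line in $\mathbb H^3$ crosses two walls whose $D$-collars are disjointly embedded in $\widetilde N$.*

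*Proof.* Choose a prime $p$ for which Lemma 2.2(3) holds with $R=D$. Let $n$ be the number of $\Gamma(p)$-orbits of walls. Choose a prime $p'\neq p$ for which Lemma 2.2(3) holds with $R=L+nL'$. Put $\Gamma=\Gamma(pp')$. By the choice of $p$, the $D$-collar of every wall is embedded in $\widetilde N$.

Let $\ell$ be a geodesic line. Apply Lemma 2.1 at the points $\ell(jL')$, for $j=0,\dots,n$. This gives $n+1$ distinct walls crossed by $\ell$. Two of them, say $W_1$ and $W_2$, satisfy $W_2=\gamma_0W_1$ with $\gamma_0\in\Gamma(p)$. Also $C_{W_1}[L+nL']$ meets $C_{W_2}[L+nL']$.

Suppose their $D$-collars meet in $\widetilde N$. Then $\gamma C_{W_1}[D]$ meets $\gamma_0C_{W_1}[D]$ for some $\gamma\in\Gamma$. By the choice of $p$ we have $\gamma_0^{-1}\gamma\in H_{W_1}$, so $\gamma W_1=W_2$. Hence $\gamma C_{W_1}[L+nL']$ meets $C_{W_1}[L+nL']$. By the choice of $p'$ this implies $\gamma\in H_{W_1}$, so $W_1=W_2$, a contradiction. $\square$

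Note that $h$ does not depend on $D$. We will choose $D$ in terms of $h$.

## §3. Taut surfaces in the cover

In this section we prove Theorem 3.4. We first change the metric in a collar so that its middle surface has the largest area that the Gauss–Bonnet formula allows for a minimal surface.

**Lemma 3.1.** *There is $d_0>2$ such that each $X_H=\Sigma\times\mathbb R$, $H\in\mathcal H$, has a Riemannian metric $g$ with the following properties.*

*(1) $g$ is the hyperbolic metric where $|t|\geq d_0-1$.*

*(2) All sectional curvatures of $g$ are at most $-1/4$.*

*(3) The induced metric $\sigma$ on $\Sigma\times0$ has constant curvature $-1/4$.*

*(4) Let $\omega$ be the pullback of the area form of $\sigma$ under the projection to $\Sigma$. Then $|\omega|_g=1$ where $t=0$, $|\omega|_g<1$ where $t\neq0$, and $|\omega|_g\leq1/4$ where $|t|\geq d_0-1$.*

*Proof.* Choose a metric $\sigma$ on $\Sigma$ of curvature $-1/4$, and put $g'=dt^2+(\cosh^2t)\,\sigma$. The sectional curvatures of this warped product lie between $-1$ and

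$$-\frac{1/4+\sinh^2t}{\cosh^2t}\leq-\frac14 .$$

Consider the end $t\geq1$; the other end is treated in the same way. The hyperbolic metric $g''$ there is $dt^2+g_1(E_t\,\cdot\,,E_t\,\cdot\,)$. Here $g_1$ is the induced metric on $\Sigma\times1$, and $E_t=\cosh(t-1)I+\sinh(t-1)A$, where $A\geq0$ is the shape operator of $\Sigma\times1$. Thus both $g'$ and $g''$ have the form

$$dt^2+e^{2t}\big(k_0+e^{-2t}k_1+e^{-4t}k_2\big),$$

where the $k_j$ are smooth symmetric tensors on $\Sigma$ and $k_0$ is positive definite.

Fix a smooth function $\phi:[0,\infty)\to[0,1]$ which is 0 on $[0,1]$ and 1 on $[2,\infty)$. For large $b$ put

$$g=\big(1-\phi(|t|/b)\big)g'+\phi(|t|/b)\,g''.$$

On $b\leq t\leq2b$ this has the form $dt^2+e^{2t}k(t)$. The metrics $k(t)$ are uniformly positive and bounded in $C^2$, independently of $b$, and their first two $t$-derivatives are $O(1/b)$.

Near a point $(x_0,t_0)$ of this region, choose coordinates $x$ centered at $x_0$ and orthonormal there for $k(t_0)$. Put $y=e^{t_0}x$ and $s=t-t_0$. In these coordinates $g$ tends in $C^2$ to $ds^2+e^{2s}|dy|^2$ as $b\to\infty$, uniformly in $(x_0,t_0)$. The limit has curvature $-1$, so (2) holds for large $b$.

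The norm of $\omega$ is $\cosh^{-2}t$ for $|t|\leq b$. It is at most $Ce^{-2|t|}$ for $|t|\geq b$, with $C$ independent of $b$. Take $b$ large enough for all $H\in\mathcal H$, and put $d_0=2b+1$. $\square$

Let $\widetilde N$ be the cover given by Theorem 2.3 for

$$D=d_0+1+3/h .$$

Let $W_1,W_2$ be walls whose $D$-collars are disjointly embedded in $\widetilde N$. Write $B_i[d]$ for the $d$-collar of $W_i$, and $S_i$ for its middle surface $t=0$.

The next lemma is the only place where the Cheeger constant is used. It concerns the hyperbolic metric. We write $|Du|(O)$ for the total variation of a function $u$ on the interior of $O$, and use the standard facts about traces and the coarea formula for functions of bounded variation [EG].

**Lemma 3.2.** *Let $d\in[d_0,d_0+1]$, and let $O$ be the closure of $\widetilde N-(B_1[d]\cup B_2[d])$. For every function $u$ of bounded variation on $O$ there is a constant $c$ such that*

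$$\int_{\partial O}|u-c|\ \leq\ 2\,|Du|(O).$$

*Proof.* Let $c$ be a median of $u$ on $O$. Put $a=\int_{\partial O}|u-c|$ and $m=|Du|(O)$. Extend $u-c$ by zero to a function $v$ on $\widetilde N$. The total variation of $v$ is $m+a$, and each of the sets $\{v>0\}$ and $\{v<0\}$ has at most half the volume of $\widetilde N$. The coarea formula and the bound on the Cheeger constant give

$$h\int_O|u-c|\ \leq\ m+a .$$

By the choice of $D$, the normal geodesics from $\partial O$ sweep out an embedded product $\partial O\times[0,3/h]$ in $O$. By convexity of the collars, the area element does not decrease along these geodesics. Integrating the normal derivative of $u$, we see that the integral of $|u-c|$ over almost every level of this product is at least $a-m$. Hence

$$\int_O|u-c|\ \geq\ \frac3h\,(a-m).$$

The two inequalities give $3(a-m)\leq m+a$, that is, $a\leq2m$. $\square$

**Lemma 3.3.** *Let $(a_1,a_2)$ be a nonzero pair of integers, and put $z=a_1[S_1]+a_2[S_2]$. Then $z\neq0$. If $F$ is a taut surface representing $z$ and $a_i\neq0$, then the inclusion of some component of $F$ is homotopic to a covering map onto $S_i$.*

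*Proof.* We allow $F$ to be empty if $z=0$. Once the second assertion is proved, it rules out this possibility.

Give $\widetilde N$ the metric $g$ which is pulled back from Lemma 3.1 on the two collars, and is hyperbolic elsewhere. Let $\omega_i$ be the pullback of $\omega$ to the collar of $W_i$, and orient $S_i$ by $\omega_i$. By Lemma 3.1(3), $\operatorname{area}(S_i)=8\pi|\chi(S_i)|$.

The components of $F$ are $\pi_1$-injective. Hence the inclusion of $F$ is homotopic to a least area immersion $f:F\to(\widetilde N,g)$ [SY, FHS]. By the Gauss equation the induced metric has curvature at most $-1/4$. Since $F$ is norm minimizing, and $z$ is represented by parallel copies of $S_1$ and $S_2$, the Gauss–Bonnet formula gives

$$\operatorname{area}(F)\ \leq\ 8\pi|\chi(F)|\ \leq\ \sum_i|a_i|\operatorname{area}(S_i).\tag{3.1}$$

Choose $d\in[d_0,d_0+1]$ so that $f$ is transverse to the boundary of each $B_i=B_i[d]$. Let $O$ be as in Lemma 3.2. On a neighborhood of $O$ the metric $g$ is the hyperbolic one.

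The cycle $f(F)-a_1S_1-a_2S_2$ bounds a smooth 3-chain. Let $u$ be the multiplicity function of this chain. It is integer valued and has bounded variation, since its boundary as a current is the given cycle. In particular,

$$|Du|(O)\leq\operatorname{area}(f^{-1}O).$$

By transversality $u$ has the same trace on $\partial O$ from both sides. Let $c$ be the constant given by Lemma 3.2. The form $\omega_i$ is closed, so its integral over $\partial B_i$ is zero, and Stokes' theorem on $B_i$ gives

$$\int_{f^{-1}B_i}f^*\omega_i\ -\ a_i\operatorname{area}(S_i)\ =\ \pm\int_{\partial B_i}(u-c)\,\omega_i .\tag{3.2}$$

On $\partial B_i$ we have $|\omega_i|\leq1/4$. Summing over $i$ and applying Lemma 3.2, we obtain

$$\sum_i|a_i|\operatorname{area}(S_i)\ \leq\ \sum_i\int_{f^{-1}B_i}|\omega_i|\,dA\ +\ \frac12\operatorname{area}(f^{-1}O).$$

Together with (3.1) this gives

$$\sum_i\int_{f^{-1}B_i}\big(1-|\omega_i|\big)\,dA\ +\ \frac12\operatorname{area}(f^{-1}O)\ \leq\ 0 .$$

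Since $|\omega_i|<1$ away from $S_i$, it follows that $f(F)\subset S_1\cup S_2$.

Now $|Du|(O)=0$, so by Lemma 3.2 the right side of (3.2) vanishes. If $a_i\neq0$, then (3.2) shows that $f^{-1}B_i$ is nonempty. Thus $f$ immerses some component of $F$ in $S_i$. An immersion between closed connected surfaces is a covering map. $\square$

**Theorem 3.4.** *Let $K$ be a homotopically nontrivial loop in $\widetilde N$. Then there is a nonzero class $z\in H_2(\widetilde N)$ such that $z\cdot K=0$ and $K$ meets every taut surface representing $z$.*

*Proof.* Lift $K$ to a bi-infinite path $\widetilde K$ in $\mathbb H^3$. It stays within bounded distance of a geodesic line. By Theorem 2.3 this line crosses two walls $W_1,W_2$ with disjointly embedded $D$-collars. Choose a nonzero pair of integers with

$$a_1(S_1\cdot K)+a_2(S_2\cdot K)=0,$$

and put $z=a_1[S_1]+a_2[S_2]$. Then $z\cdot K=0$, and $z\neq0$ by Lemma 3.3.

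Let $F$ be a taut surface representing $z$, and choose $i$ with $a_i\neq0$. Let $\widetilde S_i$ be the lift of $S_i$ lying in $C_{W_i}[1]$. By Lemma 3.3, some component $F_0$ of $F$ has a lift $\widetilde F_0$ whose inclusion is homotopic to a homeomorphism onto $\widetilde S_i$. The homotopy is lifted from $\widetilde N$, so it moves points a bounded distance.

The two ends of $\widetilde K$ lie on opposite sides of $\widetilde S_i$, and along each end the distance to $\widetilde S_i$ tends to infinity. Hence the mod 2 intersection number with $\widetilde K$ is unchanged by the homotopy, and equals 1. Therefore $\widetilde K$ meets $\widetilde F_0$. $\square$

## §4. Surgery on knots in the cover

In this section we prove Theorem 4.5. We refer to [Ga1, Sc1] for sutured manifolds. Sutures are regarded as curves, which divide the boundary into two subsurfaces $R_+$ and $R_-$. The following is [Ga2, Theorems 1.7 and 1.8], together with the decomposition constructed in their proof.

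**Theorem 4.1 (Gabai).** *Let $M$ be a hyperbolic manifold whose boundary is a torus. Let $F\subset M$ be a closed taut surface without torus components, representing a nonzero class in $H_2(M)$.*

*(1) There is a sequence of taut sutured manifolds $M=M_0,(M_1,\gamma_1),\dots,(M_n,\gamma_n)$, obtained by decomposing along surfaces $F=F_1,F_2,\dots,F_n$ disjoint from $\partial M$. The last one is the disjoint union of a product sutured manifold and a collar of $\partial M$. The inner boundary of this collar carries a nonempty family of parallel essential sutures, of some slope $\delta$.*

*(2) If $r\neq\delta$, then $M(r)$ has a taut foliation which has the components of $F$ as leaves and is transverse to the core of the filling. In particular $M(r)$ is irreducible, $F$ is taut in $M(r)$, and the core is homotopically nontrivial.*

We call $\delta$ a *degeneracy slope* for $F$.

The next inequality is essentially due to Lackenby [La1]; see also Wu [Wu]. We need it without assuming that $F$ fails to be taut in $M(\delta)$, so we give a proof. It uses Scharlemann's index [Sc1].

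**Lemma 4.2.** *Let $M$ and $\delta$ be as in Theorem 4.1. Let $Q$ be an incompressible and $\partial$-incompressible orientable surface in $M$, with nonempty boundary of slope $r$. Then $-\chi(Q)\geq\Delta(r,\delta)\,|\partial Q|$.*

*Proof.* Call a disk in $M_i$ *trivial* if its boundary misses the sutures. A map $f:P\to M_i$ of a compact orientable surface is *admissible* if it satisfies the following conditions.

(a) The boundary of $P$ contains a family $\partial_0P$ of $|\partial Q|$ circles mapped to curves of slope $r$ on $\partial M$. The rest of $\partial P$ is mapped to $\partial M_i-\partial M$, transversely to the sutures.

(b) No path in $P$ joining two different components of $\partial_0P$ is homotopic in $M$, rel endpoints, into $\partial M$.

(c) No component of $P$ is a sphere or a trivial disk.

Its *index* is $I(P)=|f^{-1}(\gamma_i)\cap\partial P|-2\chi(P)$. By (c) each component has nonnegative index. The inclusion of $Q$ in $M_0$ is admissible, and has index $-2\chi(Q)$.

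CLAIM. *If there is an admissible map to $M_{i-1}$ of index at most $k$, then there is one to $M_i$.*

Consider the admissible maps $f:P\to M_{i-1}$ of index at most $k$ which are in general position with respect to $F_i$. Choose one which minimizes first the number of points of $\partial P$ mapped to $F_i$, and then the number of circles in $f^{-1}(F_i)$. Cut $P$ along $f^{-1}(F_i)$. Each arc raises the Euler characteristic by one, and each of its two endpoints creates one new intersection with the sutures. So we obtain a map to $M_i$ of the same index, satisfying (a) and (b). It remains to show that no piece $E$ is a trivial disk.

Suppose $E$ is such a piece. Since $\partial M$ is incompressible, we may assume that $\partial E$ is mapped to $R_+(\gamma_i)$. This surface is obtained from a copy of $F_i$, and from $R_+(\gamma_{i-1})$ cut along $\partial F_i$, by gluing along a 1-manifold $\beta$. By the definition of a sutured decomposition, no circle of $\beta$ bounds a disk on either side. Hence the components of $\beta$ are $\pi_1$-injective in $R_+(\gamma_i)$. By tautness $\partial E$ is null-homotopic in $R_+(\gamma_i)$, and we may choose the null-homotopy transverse to $\beta$, with no circles in the preimage of $\beta$.

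If $\partial E$ misses $\beta$, then by (c) it is a circle of $f^{-1}(F_i)$, and it is null-homotopic in $F_i$. Replace $f|_E$ by this null-homotopy and push it off $F_i$. This removes a circle, contradicting the choice of $f$.

Otherwise an outermost arc of the preimage of $\beta$ gives a subarc $e$ of $\partial E$ which is homotopic into $\beta$, rel endpoints, on one side of $\beta$. If this is the side of $R_+(\gamma_{i-1})$, a homotopy of $f$ removes the two endpoints of $e$ from $f^{-1}(F_i)$.

If it is the side of $F_i$, cut $P$ along $e$. Attach a copy of the homotopy to each of the two new edges, pushed off $F_i$ to the corresponding side. This again removes two points of $\partial P$ from $f^{-1}(F_i)$. It preserves (a) and (b), and lowers the index by 2. By (c) it creates at most one trivial disk. Discarding such a disk raises the index by 2, so the result is admissible and has index at most $k$.

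In both cases we contradict the choice of $f$. This proves the claim.

We thus have an admissible map $P\to M_n$ with $I(P)\leq-2\chi(Q)$. A component $P'$ of $P$ which meets $\partial_0P$ is mapped to the collar of $\partial M$. By (b) it contains just one circle of $\partial_0P$. The rest of $\partial P'$ is therefore homologous to $r$ on the inner torus of the collar. There are at least two sutures on this torus, so $\partial P'$ meets them at least $2\Delta(r,\delta)$ times. Also $\chi(P')\leq0$. Hence $I(P)\geq2\Delta(r,\delta)|\partial Q|$. $\square$

**Lemma 4.3.** *Let $K$ be a hyperbolic knot in a closed manifold. Suppose that $\mu$ is a degeneracy slope for some surface $F$ in its exterior $M$. Then $M(r)$ is irreducible for all $r\neq\mu$, and is atoroidal if $\Delta(r,\mu)\geq2$.*

*Proof.* The first assertion is Theorem 4.1(2). Suppose $M(r)$ contains an essential torus, and choose one which meets the core of the filling minimally, in $m$ points. Since $M$ is hyperbolic, $m>0$. By minimality the torus meets $M$ in an incompressible and $\partial$-incompressible surface $Q$, with $-\chi(Q)=|\partial Q|=m$. Lemma 4.2 gives $\Delta(r,\mu)\leq1$. $\square$

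**Lemma 4.4.** *Let $N$ be a closed hyperbolic manifold with $b_1(N)\geq3$, in which no hyperbolic knot has a reducible surgery. Then the Cabling Conjecture holds in $N$.*

*Proof.* Let $K$ have irreducible exterior $M$, and suppose that $M(r)$ is reducible. We show that $K$ is a cable knot with cabling slope $r$, by induction on the maximal number of disjoint nonparallel essential tori in $M$.

The manifold $M$ is not Seifert fibered, because $M(\mu)$ is hyperbolic. It is not hyperbolic, by hypothesis. So it contains an essential torus $T$. Since $T$ compresses in $N$ and $N$ is irreducible, $T$ separates. Let $Y,Y'$ be the pieces of $M$ cut along $T$, with $Y$ containing $\partial M$. Both are irreducible and $\partial$-irreducible, so $T$ compresses in $Y(\mu)$.

We use Scharlemann's theorem [Sc2, Theorem 6.1]. It says that if $Y$ is irreducible and $\partial$-irreducible, $Y(\mu)$ is $\partial$-reducible, and $Y(r)$ is reducible with $r\neq\mu$, then $K$ is a cable knot with cabling slope $r$. So we may assume that $Y(r)$ is irreducible. It cannot also be $\partial$-irreducible, since then $M(r)$ would be irreducible. Hence $Y(r)$ is a solid torus, and $b_1(Y)\leq2$.

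Now $Y(\mu)$ is the connected sum of a solid torus and a summand of $N$. This summand is $S^3$ or $N$, and the latter is excluded by $b_1(N)\geq3$. So $Y(\mu)$ is also a solid torus. Let $J$ be its core, with meridian $\mu_J$ and a longitude $\lambda_J$. The exterior of $J$ is $Y'$, and $M(r)=Y'(r')$, where $r'$ is the meridian of $Y(r)$. By induction $r'$ is a cabling slope for $J$, so $\Delta(r',\mu_J)=1$.

On the other hand, a knot in a solid torus which is not in a ball and has a nontrivial solid torus surgery is a closed braid [Ga3]. Since $T$ is not boundary parallel, this braid has winding number $w\geq2$. The group $H_1(Y)$ is free on $\mu$ and $\lambda_J$. In it $\mu_J=w\mu$, and a suitable longitude of $K$ equals $w\lambda_J$. Thus $r=a\mu+bw\lambda_J$ with $b\neq0$, and $\gcd(a,w)=1$ because $H_1(Y(r))=\mathbb Z$.

Write $r'=x\mu_J+y\lambda_J$. In $H_1(Y)$ this is a nonzero multiple $kr$ of $r$, so $xw=ka$ and $y=kbw$. Hence $w$ divides $k$, and $\Delta(r',\mu_J)=|y|\geq w^2\geq4$. This is a contradiction. $\square$

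**Theorem 4.5.** *Every closed hyperbolic 3-manifold $N$ has a finite cover $\widetilde N$ in which the Cabling Conjecture holds. If $K$ is a hyperbolic knot in $\widetilde N$, then all nonintegral surgeries on $K$ are hyperbolic, and at most four surgeries on $K$ are nonhyperbolic.*

*Proof.* By Gordon [Go] and Gordon and Wu [GW], a hyperbolic manifold with two toroidal fillings at distance at least 4 belongs to a finite list, or is a Dehn filling of a manifold in that list. So its first Betti number is at most some constant $b_0$, which we take to be at least 2. By [Ag], after passing to a finite cover we may assume that $b_1(N)>b_0$. Let $\widetilde N$ be the cover of Theorem 3.4, and let $K\subset\widetilde N$ be a hyperbolic knot with exterior $M$.

If $K$ is homotopically nontrivial, let $z$ be the class given by Theorem 3.4. Otherwise let $z$ be any nonzero class in $H_2(\widetilde N)$. In both cases $z\cdot K=0$, so $z$ comes from a nonzero class in $H_2(M)$. Represent that class by a taut surface $F\subset M$. After discarding boundary parallel tori, $F$ has no torus components. Let $\delta$ be a degeneracy slope for $F$.

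Suppose $\delta\neq\mu$. By Theorem 4.1(2), $K$ is homotopically nontrivial and $F$ is taut in $\widetilde N$. Since $F$ represents $z$ and is disjoint from $K$, this contradicts Theorem 3.4. Therefore $\delta=\mu$.

By Lemma 4.3 all surgeries on $K$ are irreducible, and the nonintegral ones are atoroidal. Lemma 4.4 now shows that the Cabling Conjecture holds in $\widetilde N$.

Each $M(r)$ is irreducible with $b_1\geq2$. So it is Haken, and it is not an atoroidal Seifert fiber space. By Thurston's hyperbolization theorem it is either hyperbolic or toroidal. Hence every nonhyperbolic surgery is integral and toroidal. Since $b_1(M)>b_0$, any two such slopes have distance at most 3. A set of integral slopes with this property has at most four elements. $\square$

## §5. Aspherical manifolds which are not hyperbolic

In this section we prove Theorem 5.2. Here the classes required for Gabai's theorem are supplied by tori. The following lemma is standard, and we include a proof for convenience.

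**Lemma 5.1.** *Let $N$ be a closed aspherical 3-manifold which is neither hyperbolic nor a Sol manifold. Then some finite cover of $N$ contains two embedded tori whose homology classes are linearly independent.*

*Proof.* If $N$ is Seifert fibered, it is finitely covered by a circle bundle over a closed orientable surface of positive genus. Take the vertical tori over two homologically independent simple closed curves.

Otherwise, by geometrization, $N$ contains an incompressible torus $T$ and is not covered by a torus bundle. So some component $Y$ of $N$ cut along $T$ is not an $I$-bundle, and $\pi_1(T)$ has infinite index in $\pi_1(Y)$ [He, Chapter 10]. If $T$ separates, then $\pi_1(T)$ is also a proper subgroup of the group of the other side.

The subgroup $\pi_1(T)$ is separable in $\pi_1(N)$ [LN]. Hence there is a finite quotient of $\pi_1(N)$ in which its image has index at least 3 in the image of $\pi_1(Y)$, and index at least 2 in the image of the other side if there is one.

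In the corresponding regular cover, consider the graph dual to the preimage of $T$. All its vertices have valence at least 2, and some have valence at least 3. So its first Betti number is at least 2. The tori dual to two edges outside a maximal tree have independent homology classes. $\square$

**Theorem 5.2.** *Let $N$ be a closed aspherical 3-manifold which is not a Sol manifold. Then $N$ has a finite cover $\widetilde N$ in which all surgeries on hyperbolic knots are irreducible, and all nonintegral surgeries on hyperbolic knots are atoroidal.*

*Proof.* If $N$ is hyperbolic, this follows from Theorem 4.5. Otherwise let $\widetilde N$ be the cover of Lemma 5.1, and let $K\subset\widetilde N$ be a hyperbolic knot with exterior $M$. Some nonzero integral combination $z$ of the classes of the two tori satisfies $z\cdot K=0$. Its Thurston norm in $\widetilde N$ is zero.

Represent the corresponding class in $H_2(M)$ by a taut surface $F$ without torus components. Then $\chi(F)<0$, so $F$ is not taut in $\widetilde N=M(\mu)$. By Theorem 4.1(2), $\mu$ is a degeneracy slope for $F$. Lemma 4.3 gives the result for all $r\neq\mu$, and $\widetilde N$ itself is irreducible. $\square$
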